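\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\allowdisplaybreaks

\begin{document}

\title{The Query Complexity of Black-Box Reductions\\ in Bayesian Mechanism Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many times one must run an allocation algorithm in order to turn it into a Bayesian incentive compatible (BIC) mechanism. With $m$ types per agent and a welfare loss of $\eps$ per agent, $\tilde O(m/\eps^2)$ runs suffice for exact BIC, whatever the number of agents. The number of runs is fixed in advance, all but one are made on independent draws from the prior, and the mechanism takes polynomial expected time. When there are many agents, every reduction needs $\Omega(m/\eps^2)$ runs, even for approximate BIC.
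\end{abstract}

\section{Introduction}

An allocation algorithm takes preferences at face value. If Maya tells a scheduler that she needs a morning slot, the scheduler treats her statement as data, and nothing in its design gives her a reason to be honest. A mechanism must supply that reason. A central finding of Bayesian mechanism design is that the two tasks can be separated: any algorithm can be converted into a Bayesian incentive compatible (BIC) mechanism with nearly the same expected welfare, by a procedure that only runs the algorithm and looks at its answers \citep{HL10,BH11,HKM15,DHKN21}. Each run may involve a hard optimization problem, so the number of runs is the natural measure of what incentives cost. This number is known to be polynomial in the number of agents $n$, the number of types $m$ of each agent, and the inverse of the welfare loss $\eps$ per agent. Its order of growth has remained open.

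We show that it is $m/\eps^2$, up to logarithmic factors, in the worst case over $n$. Our reduction (Theorem~\ref{thm:upper}) is exactly BIC and makes
\[
O\!\left(\frac{m}{\eps^2}\,\log^5\frac m\eps\,\log\frac1\eps\right)
\]
queries in total. The bound does not involve $n$, and it holds on every execution. All queries but the last are independent draws from the prior, so they can be made before anyone reports a type. In the other direction, $\Omega(m/\eps^2)$ queries are necessary once $n\ge\eps^{-2}\log(m/\eps)$, even for adaptive reductions that are only approximately BIC (Theorem~\ref{thm:lower}). In large markets, exact incentives therefore cost little more than approximate ones.

Like earlier reductions, ours replaces Maya's report by a \emph{surrogate} type and runs the algorithm on the surrogates. Two conditions must hold exactly. Maya must like the lottery over surrogates that her true type obtains, net of payments, at least as much as any other. And her surrogate must be distributed according to her prior, so that the other agents face the odds they expect. The difficulty is that her value for a surrogate is an expectation, of which we only see samples.

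Section~\ref{sec:choice} deals with the first condition. Choosing the surrogate with the best sample mean is not truthful, because a report affects the noise in the sample as well as its mean. We add logistic noise to the sample counts and bend the counts slightly. Every quantile of the resulting score is then convex in the unknown mean. It follows that the expected highest score is a convex function, and we sample exactly from its gradient.

Section~\ref{sec:reduction} deals with the second condition. All agents share the same samples, so the condition has to hold for every realization of them. We allocate probability in stages of size $1/2,1/4,\dots$, and set the prices at each stage to offset the sampling error of the previous one. Samples are assigned to stages at random. As a result, the stages agree with one another with high probability even when the samples as a whole are unrepresentative. Section~\ref{sec:lower} states the lower bound, and Section~\ref{sec:proofs} contains the proofs.

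\paragraph{Related Literature.}
Our work is nearest to \citet{DHKN21} and \citet{BH11}. We share with both the surrogate approach, which \citet{HL10} introduced for single-parameter agents and which \citet{HKM15} developed for general types by means of matchings.

\citet{DHKN21} give the first exactly BIC reduction for multi-dimensional, continuous types. Their main tool is a Bernoulli factory that samples one of $m$ options with probability proportional to $e^{\lambda\mu_j}$, where the means $\mu_j$ are unknown, using $O(\lambda^4m^2\log(\lambda m))$ samples in expectation. A loss of $\eps$ calls for $\lambda$ of order $(\log m)/\eps$. Their bound for a single use of this tool is thus $\tilde O(m^2/\eps^4)$, and their reduction uses it polynomially many times for each agent. The queries are adaptive and their number is unbounded. \citet{COVZ21} build on the same tool to make approximately BIC mechanisms exactly BIC with little loss of revenue. We use a Bernoulli factory too, that of \citet{Huber16}, but only on data already collected, where it costs no queries.

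\citet{BH11} estimate the values of surrogates and solve a fractional assignment problem with market-clearing prices. Because of estimation error, their mechanism is approximately BIC. Each of our stages solves a smoothed version of their assignment problem.

On the side of lower bounds, \citet{GLT19} show that a BIC reduction for one additive buyer needs a number of queries that is exponential in a power of the number of goods. Some dependence on the size of the type space is therefore unavoidable. Their result does not determine the exponent of $m$ or the dependence on $\eps$. \citet{CIL12} and \citet{BHL26} prove impossibility results for the stronger requirement of dominant strategies.

Several of our tools come from other areas. The link between truthfulness and convexity is due to \citet{Rochet87}, and the expected maximum is the usual potential of random utility models \citep{McFadden81}. Representing a random variable by sample paths that are convex in a parameter is the strong stochastic convexity of \citet{SY91}. Our bending of the counts is in the spirit of \citet{HL10}, who absorb small violations of incentives with a strictly monotone component. The stability of a noisy maximum is familiar from differential privacy \citep{DR14}, and we combine it with the symmetrization of \citet{VC71}. The last step of our lower bound swaps two options and truncates the sampling, as in \citet{SJR17}.

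\section{Problem Formulation}\label{sec:model}

There are $n$ agents. Agent $i$ has a type $t_i\in\mathcal T_i$, drawn from a prior $D_i$ independently of the others. Her value for an outcome $o$ is $v_i(t_i,o)\in[0,1]$, and her utility is her value minus her payment. An \emph{algorithm} $A$ maps profiles of types to outcomes. It may be randomized, with fresh randomness in each run. Its welfare is $W(A):=\sum_i\E[v_i(t_i,A(t))]$.

A \emph{reduction} receives the agents' reports. It may evaluate the functions $v_i$, draw types from the priors, and \emph{query} $A$ on any profile. It returns payments and an outcome. The outcome must be the answer to one of its queries, since the reduction has no other way to know what is feasible.

Let $u_i(t,t')$ be the expected utility of agent $i$ when her type is $t$, she reports $t'$, and the others report truthfully. The expectation covers the other types and all the randomness of the reduction and of $A$. The mechanism is \emph{$\eps$-BIC} if $u_i(t,t)\ge u_i(t,t')-\eps$ for all $i,t,t'$, and \emph{BIC} if this holds with $\eps=0$. It is \emph{interim individually rational} if $u_i(t,t)\ge0$ for all $i,t$.

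\begin{assumption}\label{as:cells}
Each $\mathcal T_i$ is partitioned into at most $m$ cells, and the reduction can compute the cell of a type. Types $t,t'$ in the same cell satisfy $|v_i(t,o)-v_i(t',o)|\le\Delta$ for all $o$.
\end{assumption}

If each agent has at most $m$ types, the assumption holds with $\Delta=0$. We take all sets and functions to be measurable. In running times we charge one unit for an arithmetic operation, an elementary function, a uniform random number, or an oracle call. Inequalities, absolute values and positive parts of vectors are coordinatewise.

\section{Truthful Choice from a Fixed Sample}\label{sec:choice}

We begin with the urn problem of \citet{DHKN21}. A single agent is to receive a fresh outcome from one of $m$ urns, each a distribution over outcomes. Let $\mu_j(t)$ be the expected value of type $t$ for urn $j$. Fix a probability vector $d$ from which we can sample, and call the mixture of the urns with weights $d$ the \emph{reference urn}.

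A \emph{pair for urn $j$} consists of an outcome $o$ from urn $j$ and an independent outcome $o'$ from the reference urn. For a report $t$, the pair yields the number $\xi=(1+v(t,o)-v(t,o'))/2\in[0,1]$. Its mean is $y_j(\mu(t))$, where
\[
y_j(\mu):=\frac{1+\mu_j-\langle d,\mu\rangle}{2}.
\]

Fix a nonempty set of urns $J$, a number $0<h\le1/12$, and integers $2\le N_j\le h^{-2}$ for $j\in J$. A \emph{block} contains, for each $j\in J$ and $\ell\le N_j$, a triple made of two pairs for urn $j$ and a uniform number $\omega_{j\ell}\in[0,1]$. All of these are independent. For a report $t$, let $\xi_{j\ell}$ and $\xi'_{j\ell}$ be the numbers that the two pairs yield, and set
\[
B_{j\ell}(t):=\one\{\omega_{j\ell}\le(1-12h)\xi_{j\ell}+4h\,\xi_{j\ell}\xi'_{j\ell}\},
\qquad S_j(t):=\sum_{\ell\le N_j}B_{j\ell}(t).
\]
The counts $S_j(t)$ are independent, and $S_j(t)$ is binomial with parameters $N_j$ and $g(y_j(\mu(t)))$, where
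\[
g(y):=(1-12h)y+4hy^2.
\]
Let $H(s):=1/(1+e^{-hs})$ be the logistic distribution function and $f:=H'$ its density. Given a block, prices $\alpha\in\mathbb R^J$ and a report $t$, the \emph{choice rule} has two steps.

\begin{enumerate}
\item Draw independent $\zeta_j\sim H$ and form the scores $Y_j(t):=(S_j(t)+\zeta_j)/N_j$. The \emph{winner} is the urn $j\in J$ that maximizes $Y_j(t)-\alpha_j$.
\item Draw $U$ uniformly from $[0,1]$ and accept the winner $j$ with probability
\begin{equation}\label{eq:accept}
(1-12h+8h\,\xi_{jN_j})\,\frac{f(\zeta_j+B_{jN_j}(t)-U)}{f(\zeta_j)}.
\end{equation}
If it is accepted, select urn $j$. Otherwise select an urn drawn from $d$.
\end{enumerate}

Since $|f'|\le hf$, the number in \eqref{eq:accept} lies in $[(1-12h)e^{-h},(1-4h)e^h]\subseteq[1-13h,1]$. Let $P_j(S;\alpha)$ be the probability that $j$ wins when the counts form the real vector $S$. Let $x_j(t)$ be the probability, given the block, that $j$ wins and is accepted. Both are zero for $j\notin J$. Then
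\begin{equation}\label{eq:xP}
(1-13h)\,P(S(t);\alpha)\le x(t)\le P(S(t);\alpha).
\end{equation}

To define the payment, let $o'$ be the first reference outcome in the block and put
\[
\hat\Psi(t):=v(t,o')+2\max_{j\in J}\,(Y_j(t)-\alpha_j).
\]
Let $\hat\Psi_0$ be the same quantity computed for the valuation that is identically zero. An agent who reports $t$ and receives the outcome $o$ pays $v(t,o)-\hat\Psi(t)+\hat\Psi_0$.

The quadratic term in $g$ is there for the sake of the next lemma, which we prove in Section~\ref{sec:proofchoice}.

\begin{lemma}\label{lem:quantile}
Let $0<h\le1/12$ and $2\le N\le h^{-2}$. Let $S$ be binomial with parameters $N$ and $g(y)$, and let $\zeta\sim H$ be independent of $S$. For every $u\in(0,1)$, the $u$-quantile of $S+\zeta$ is a convex function of $y\in[0,1]$.
\end{lemma}

\begin{proposition}\label{prop:truthful}
For any fixed prices, and in expectation over the block and all other randomness, the choice rule is exactly truthful. A truthful agent has nonnegative expected utility and makes a nonnegative expected payment.
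\end{proposition}

\begin{proof}
Let $\phi(S):=\E_\zeta\max_{j\in J}((S_j+\zeta_j)/N_j-\alpha_j)$, so that $\partial_j\phi(S)=P_j(S;\alpha)/N_j$. For $y\in[0,1]^J$, let $\Phi(y):=\E\,\phi(S)$, where the $S_j$ are independent binomials with parameters $N_j$ and $g(y_j)$. We may generate $S_j+\zeta_j$ by applying its quantile function to a uniform variable. By Lemma~\ref{lem:quantile}, $\Phi$ is then an expected maximum of convex functions, and so it is convex.

Write $S_j^-:=S_j-B_{jN_j}$. The formula for the derivative of a binomial expectation gives
\begin{align*}
\partial_j\Phi(y)&=g'(y_j)\,N_j\,\E\big[\phi(S_j^-+1,S_{-j})-\phi(S_j^-,S_{-j})\big]\\
&=g'(y_j)\,\E\big[P_j(S_j^-+U,S_{-j};\alpha)\big].
\end{align*}
In the choice rule, the change of variable $\zeta_j'=\zeta_j+B_{jN_j}-U$ gives
\[
x_j(t)=(1-12h+8h\,\xi_{jN_j})\;\E_U\big[P_j(S_j^-+U,S_{-j};\alpha)\big].
\]
The second factor does not involve the last triple of urn $j$, so the two factors are independent. The first has mean $g'(y_j)$. Hence $\E[x_j(t)]=\partial_j\Phi(y(\mu(t)))$.

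Now define the convex function $\Psi(\mu):=\langle d,\mu\rangle+2\Phi(y(\mu))$ on $[0,1]^m$. With the convention that $\partial_j\Phi=0$ for $j\notin J$,
\[
\partial_j\Psi=\partial_j\Phi+d_j\Big(1-\sum_{j'}\partial_{j'}\Phi\Big).
\]
At $\mu(t)$, this is the probability that report $t$ selects urn $j$. Every $\mu\in[0,1]^m$ arises from some urns, so $\nabla\Psi\ge0$ on the whole cube. Also $\E\hat\Psi(t)=\Psi(\mu(t))$ and $\E\hat\Psi_0=\Psi(0)$. The utility of type $t$ from reporting $t'$ is therefore
\[
\Psi(\mu(t'))+\langle\nabla\Psi(\mu(t')),\mu(t)-\mu(t')\rangle-\Psi(0).
\]
By convexity this is largest at $t'=t$, where it equals $\Psi(\mu(t))-\Psi(0)\ge0$. The expected payment is $\langle\nabla\Psi(\mu(t)),\mu(t)\rangle-\Psi(\mu(t))+\Psi(0)$, which is nonnegative by convexity as well.
\end{proof}

\begin{remark}
\citet{DHKN21} show that selecting the best sample mean fails to be truthful at any finite sample size. Their remedy draws a random, unbounded number of samples. By Proposition~\ref{prop:truthful}, unbounded sampling is not needed.
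\end{remark}

\section{A Reduction with Shared Samples}\label{sec:reduction}

We return to the problem with $n$ agents and state our main result.

\begin{theorem}\label{thm:upper}
Suppose Assumption~\ref{as:cells} holds, and let $0<\eps\le1/2$. There is a reduction with the following properties, for every $n$, all priors and every algorithm $A$.
\begin{enumerate}
\item The mechanism is BIC and interim individually rational, and its interim expected payments are nonnegative.
\item The expected value of each agent is at most $\Delta+\eps$ below her expected value under $A$. In particular, welfare is at least $W(A)-n(\Delta+\eps)$.
\item The number of queries is fixed, and it is $O(m\eps^{-2}\log^5(m/\eps)\log(1/\eps))$. All queries but the last are independent draws from the prior.
\item The expected running time is $n\cdot\mathrm{poly}(m,1/\eps)$.
\end{enumerate}
\end{theorem}

The theorem covers continuous types. For example, if types lie in $[0,1]^p$ for a fixed $p$ and values are $1$-Lipschitz in the maximum norm, a grid gives a loss of $\eps$ per agent with $\tilde O(\eps^{-p-2})$ queries. As with any reduction that relies on sampling, incentives are evaluated in expectation over the samples, so the agents must not see them before reporting.

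The rest of this section describes the reduction. We assume $\eps\le1/10$ and obtain a loss of $\Delta+O(\eps)$, which suffices after dividing $\eps$ by an absolute constant. The parameters are
\begin{gather*}
L:=6\log(m/\eps),\qquad K:=\lceil\log_2(1/\eps)\rceil,\qquad h:=\eps/L^4,\qquad \delta:=6me^{-L},\\
N_*:=\lfloor L^5/(25\eps^2)\rfloor,\qquad Q:=2(K+1)mN_*,\qquad M:=\lceil m/\eps^2\rceil.
\end{gather*}
Since $L>13$ and $\delta=6\eps^6/m^5$, they satisfy
\begin{equation}\label{eq:params}
13h\le\eps,\qquad h^2N_*\le\frac1{25L^3},\qquad 3\delta M\le\eps,\qquad
\frac{L}{hN_*}=O(\eps),\qquad \frac{\delta L}{h}=O(\eps).
\end{equation}

The reduction draws $2Q$ independent profiles from the prior, queries $A$ on them, and groups them into $Q$ pairs. We call these profiles and answers the \emph{pool}, denoted by $R$. It then treats each agent separately, using the common pool and randomness of her own.

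Fix an agent $i$ and drop her index. Let $d_j$ be the prior probability of cell $j$. Cells with $d_j=0$ are never drawn, and we ignore them. Define urn $j$ as the distribution of $A(s,t_{-i})$, where $s$ is drawn from $D$ conditioned on cell $j$ and $t_{-i}\sim D_{-i}$. The reference urn is then the distribution of $A$ on a profile drawn from the prior. \emph{Label} each pair in the pool by the cell of our agent's type in its first profile. Given the labels, the pairs are independent, and the answers of a pair with label $j$ form a pair for urn $j$. Let $n_j$ be the number of pairs with label $j$, and set
\[
N_j:=\min\Big\{N_*,\Big\lfloor\frac{n_j}{2(K+1)}\Big\rfloor\Big\}.
\]

\subsection{Setting Prices in Stages}

The following procedure, which we call a \emph{trial}, takes a report and returns either a cell or the symbol $\bot$.

\begin{enumerate}
\item Draw $M$ fresh types from $D$, and let $\hat d$ be the empirical distribution of their cells. Let $J:=\{j:N_j\ge2,\ \hat d_j>0\}$ and $a:=\sum_{j\in J}\hat d_j$. If $a=0$, return $\bot$. Otherwise let $c_1$ be $\hat d$ conditioned on $J$.
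\item Shuffle the pairs of each label uniformly at random. From them, and from fresh uniform numbers, form $K+1$ disjoint blocks, numbered $0,\dots,K$.
\item Compute prices $\alpha_1,\dots,\alpha_K$ as explained below.
\item Choose stage $k\in\{1,\dots,K\}$ with probability $(1-3\eps)\,a\,2^{-k}$, and return $\bot$ with the remaining probability. At stage $k$, apply the choice rule to the report with block $k$ and prices $\alpha_k$, and return the selected cell.
\end{enumerate}

Let $S^k(t)$ be the vector of counts of block $k$ for type $t$. Let $x_k(t)$ be the vector $x(t)$ of Section~\ref{sec:choice} for block $k$ and prices $\alpha_k$. Block $0$ serves to forecast $x_k(t)$. Writing a bar for the average over $t\sim D$, we define
\begin{equation}\label{eq:stage}
\pi_k(t):=P(S^0(t);\alpha_k),\qquad
z_k(t):=\frac{(2\pi_k(t)-x_k(t))_+}{\|(2\pi_k(t)-x_k(t))_+\|_1},\qquad
c_{k+1}:=\bar z_k.
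\end{equation}
The denominator is at least one, so every $c_k$ is a probability vector on $J$.

One may think of $c_k$ as the supply of surrogates left before stage $k$, scaled to have mass one. We choose $\alpha_k$ so that the forecast demand $\bar\pi_k$ nearly equals this supply. Stage $k$ then uses half of the remaining mass, and $z_k$ describes the part of the forecast that it leaves unused. The prices exist and can be found quickly, as we show in the appendix.

\begin{lemma}\label{lem:prices}
There is a randomized procedure that computes $\alpha_k$ in time $\mathrm{poly}(m,1/\eps)$ from $\hat d$, blocks $0,\dots,k-1$, the earlier prices and fresh draws from $D$. It uses neither the report nor $A$. For any values of $\hat d$, these blocks and the earlier prices, it achieves $\E\|\bar\pi_k-c_k\|_1\le\delta$.
\end{lemma}

\subsection{Restoring the Prior}

Let $w_j(R)$ be the probability, given the pool, that a trial returns cell $j$ when its report is drawn from $D$. The next result says that no cell is ever oversubscribed.

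\begin{proposition}\label{prop:supply}
For every realization of the pool and every cell $j$, we have $w_j(R)\le(1-\eps)d_j$.
\end{proposition}

It is essential that there is no exceptional set of pools. If there were one, the surrogates of different agents could be correlated through the pool, and exact incentives would be lost. The absence of such a set also spares us a union bound over agents, which is why $Q$ does not depend on $n$.

We fill the gap between $w(R)$ and $d$ with the help of the following lemma, also proved in the appendix.

\begin{lemma}\label{lem:residual}
Given the pool, one can draw a cell $j$ with probability proportional to $d_j-w_j(R)$, in expected time $\mathrm{poly}(m,1/\eps)$, using neither the report nor $A$.
\end{lemma}

We can now complete the description. For each agent, run a trial on her report. If it returns $\bot$, obtain a cell from Lemma~\ref{lem:residual} instead. Her \emph{surrogate} is a fresh draw from her prior, conditioned on her cell. Query $A$ on the profile of surrogates and return its answer. An agent whose trial returned $\bot$ pays nothing. Any other agent makes the payment of Section~\ref{sec:choice} for the block and prices of her stage.

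\section{A Matching Lower Bound}\label{sec:lower}

A general reduction need not use surrogates. It can adapt its queries to the reports, hold some types fixed while varying others, and pick the most convenient of all the answers it has seen. With many agents, these freedoms save at most logarithmic factors.

\begin{theorem}\label{thm:lower}
Let $m\ge16$, $0<\eps\le1/120$ and $n\ge\eps^{-2}\log(m/\eps)$. There is an environment with $n$ agents, each with $m$ equally likely types, in which the following holds. Suppose that a reduction is $\eps$-BIC and has welfare at least $W(A)-n\eps$ for every deterministic algorithm $A$. Then, for some deterministic $A$, it makes at least $10^{-8}m/\eps^2$ queries in expectation.
\end{theorem}

In the proof, each type slightly prefers the treatment of one other type, given by a hidden permutation. Welfare and incentives together force the reduction to find that other type. It has $m$ candidates, and examining one takes about $\eps^{-2}$ queries.

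Some condition on $n$ is needed. For a deterministic algorithm, $m^n$ queries reveal its whole range, and the Vickrey--Clarke--Groves mechanism on that range loses no welfare, however small $\eps$ is. We do not determine the complexity for small $n$, nor the exact power of the logarithm.

\section{Proofs}\label{sec:proofs}

\subsection{Proof From Section~\ref{sec:choice}}\label{sec:proofchoice}

\subsubsection*{Proof of Lemma~\ref{lem:quantile}}

With $\chi:=1-2H\in(-1,1)$, the logistic density satisfies
\[
f'=h\chi f,\qquad f''=h^2\,\frac{3\chi^2-1}{2}\,f,\qquad f'''=h^3\chi(3\chi^2-2)f.
\]
Hence $|f^{(\ell)}|\le h^\ell f$ for $\ell=1,2,3$.

For $p\in[0,1]$, let $F(s,p)$ be the distribution function of $\mathrm{Bin}(N,p)+\zeta$, and let $G(p)$ be its $u$-quantile. Since $F$ is smooth and $F_s>0$, the function $G$ is smooth. Fix $p$, put $s=G(p)$, and define $\rho(\cdot):=\E f(\cdot-\mathrm{Bin}(N-2,p))$. This function also satisfies $|\rho^{(\ell)}|\le h^\ell\rho$ for $\ell=1,2,3$.

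Let $B_1,B_2$ be Bernoulli with mean $p$ and $U_1,U_2$ uniform on $[0,1]$, all independent. Set
\[
\beta_{0}:=\E\rho'(s-B_1-B_2),\qquad \beta_{1}:=\E\rho'(s-U_1-B_2),\qquad \beta_{2}:=\E\rho'(s-U_1-U_2).
\]
Differentiating the binomial expectation, and writing each finite difference as an integral, we get
\begin{gather*}
F_s=\E\rho(s-B_1-B_2),\qquad F_p=-N\,\E\rho(s-U_1-B_2),\\
F_{ss}=\beta_0,\qquad F_{sp}=-N\beta_1,\qquad F_{pp}=N(N-1)\beta_2.
\end{gather*}
Because $\log\rho$ is $h$-Lipschitz, $G'=-F_p/F_s=N(1+\kappa)$ with $e^{-h}\le1+\kappa\le e^h$. In particular $G'\ge0.9N$ and $|\kappa|\le1.05h$. Differentiating $F(G(p),p)=u$ twice gives
\begin{align*}
-F_sG''&=F_{pp}+2F_{sp}G'+F_{ss}(G')^2\\
&=N^2\big[(\beta_2-2\beta_1+\beta_0)+2\kappa(\beta_0-\beta_1)+\kappa^2\beta_0\big]-N\beta_2.
\end{align*}

Let $\rho_*$ be the maximum of $\rho$ on $[s-2,s]$, so that $\rho_*\le e^{2h}F_s$. We have $|\beta_0|,|\beta_2|\le h\rho_*$. The quantities $\beta_0-\beta_1$ and $\beta_2-2\beta_1+\beta_0$ are expectations of a first difference and of a mixed second difference of $\rho'$, with increments of size at most one. They are thus bounded in absolute value by $h^2\rho_*$ and $h^3\rho_*$. Since $Nh^2\le1$,
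\[
|G''|\le e^{2h}\big[N^2h(h+|\kappa|)^2+Nh\big]\le e^{1/6}(2.05^2+1)Nh\le7Nh.
\]
Finally, $0\le g'\le1$ and $g''=8h$, so
\[
(G\circ g)''=G''\,(g')^2+G'\,g''\ge-7Nh+7.2Nh>0.\tag*{$\square$}
\]

\subsection{Proofs From Section~\ref{sec:reduction}}

We first show that block $0$ forecasts the other blocks well, whatever the pool is. For $k=1,\dots,K$, write $\pi'_k(t):=P(S^k(t);\alpha_k)$ and
\[
e_k(t):=(\pi'_k(t)-2\pi_k(t))_++(\pi_k(t)-2\pi'_k(t))_+.
\]
By \eqref{eq:xP} we have $x_k\le\pi'_k\le2x_k$, and therefore
\begin{equation}\label{eq:compare}
(x_k-2\pi_k)_+\le e_k,\qquad \pi_k\le4x_k+e_k.
\end{equation}

\begin{lemma}\label{lem:stable}
For every pool, every $\hat d$ with $a>0$, every $k$ and every type $t$, we have $\E[\|e_k(t)\|_1\mid R,\hat d]\le\delta$.
\end{lemma}

\begin{proof}
Condition on $R$ and $\hat d$. For any $j$ and $\ell$, exchanging the triples with index $(j,\ell)$ in blocks $0$ and $k$ leaves the joint distribution of the blocks unchanged. Thus $S^k_j(t)-S^0_j(t)$ is distributed as a sum of $N_j$ terms in $[-1,1]$ that are given independent random signs. Let $\eta:=\sqrt2/(5L)$, so that $h\sqrt{2N_jL}\le\eta$ by \eqref{eq:params}. By Hoeffding's inequality and a union bound, with probability at least $1-2me^{-L}$,
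\begin{equation}\label{eq:close}
h\,|S^k_j(t)-S^0_j(t)|\le\eta\quad\text{for all }j\in J.
\end{equation}

Now let $S,\tilde S$ be any count vectors with $h\|S-\tilde S\|_\infty\le\eta$, and let $\alpha$ be any prices. Denote by $F_j,\tilde F_j$ the corresponding distribution functions of $Y_j-\alpha_j$, and by $f_j,\tilde f_j$ the densities. Then $\tilde f_j\le e^\eta f_j$. The inequality $\log(1+e^{-\eta}s)\ge e^{-\eta}\log(1+s)$, valid for $s\ge0$ by concavity, gives $\tilde F_j\le F_j^{\exp(-\eta)}\le F_j^{1-\eta}$. Moreover, $\Gamma^{1-\eta}\le e^{\eta L}(\Gamma+e^{-L})$ for every $\Gamma\in[0,1]$. Taking $\Gamma=\prod_{j'\ne j}F_{j'}$, we obtain
\[
P_j(\tilde S;\alpha)=\int\tilde f_j\prod_{j'\ne j}\tilde F_{j'}
\le e^{\eta(1+L)}\big(P_j(S;\alpha)+e^{-L}\big)\le2P_j(S;\alpha)+2e^{-L}.
\]
This holds for all prices at once, and also with $S$ and $\tilde S$ exchanged. On the event \eqref{eq:close}, each coordinate of $e_k(t)$ is therefore at most $2e^{-L}$. Off that event, $\|e_k(t)\|_1\le2$. The expectation is at most $2me^{-L}+4me^{-L}=\delta$.
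\end{proof}

We collect the errors of all stages in the vector
\[
r:=\sum_{k=1}^K2^{-k}\big(\bar e_k+2|\bar\pi_k-c_k|\big),
\]
which is supported on $J$. When $a=0$, we set $r$ and all other quantities attached to the stages to zero. Lemmas~\ref{lem:prices} and~\ref{lem:stable} give
\begin{equation}\label{eq:r}
\E[\|r\|_1\mid R,\hat d]\le3\delta.
\end{equation}
Since $z_k\le(2\pi_k-x_k)_+$, the first inequality in \eqref{eq:compare} implies
\begin{equation}\label{eq:split}
x_k+z_k\le2\pi_k+e_k.
\end{equation}
Averaging over types yields $\bar x_k\le2c_k-c_{k+1}+\bar e_k+2|\bar\pi_k-c_k|$. We multiply by $2^{-k}$ and sum, and the terms in $c_k$ telescope. Together with the second inequality in \eqref{eq:compare}, this gives
\begin{equation}\label{eq:demand}
\sum_{k=1}^K2^{-k}\bar x_k\le c_1+r,\qquad \sum_{k=1}^K2^{-k}\bar\pi_k\le4c_1+5r.
\end{equation}

\subsubsection*{Proof of Proposition~\ref{prop:supply}}

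The choice rule rejects its winner with probability at most $13h\le\eps$, and it then draws from $d$. Using \eqref{eq:demand} and $ac_1\le\hat d$, we get
\[
w_j(R)\le(1-3\eps)\big(\E[\hat d_j+r_j\mid R]+\eps d_j\big).
\]
The vector $\hat d$ is independent of $R$ and has mean $d$. Also, $r_j=0$ unless $\hat d_j>0$, an event of probability at most $Md_j$. By \eqref{eq:r} and \eqref{eq:params}, $\E[r_j\mid R]\le3\delta Md_j\le\eps d_j$. Hence $w_j(R)\le(1-3\eps)(1+2\eps)d_j\le(1-\eps)d_j$. \hfill$\square$

\subsubsection*{Proof of Theorem~\ref{thm:upper}}

\paragraph{Incentives:}
Given the pool, the probability that a trial returns $\bot$ does not depend on the report, so it equals $1-\sum_jw_j(R)$. For any report, the probability of returning $\bot$ and then obtaining cell $j$ is therefore $d_j-w_j(R)$. It follows that, given $R$, a truthful agent with a type drawn from her prior obtains cell $j$ with probability exactly $d_j$. Her surrogate is then distributed according to her prior.

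Given $R$, different agents are treated independently. So when the agents other than $i$ are truthful, their surrogates have distribution $D_{-i}$, and they are independent of $R$ and of all the randomness used for agent $i$. If agent $i$ obtains cell $j$, the final outcome is thus a fresh draw from her urn $j$.

We now split her expected utility according to the result of her trial. The event $\bot$ contributes a nonnegative amount that does not depend on her report, and no payment. On the event that stage $k$ is chosen, condition on the labels, $\hat d$, the shuffle, blocks $0,\dots,k-1$ and $\alpha_k$. Neither the probability of this event nor the distribution of these variables depends on her report. None of the variables involves the answers or the uniform numbers in block $k$. Block $k$ therefore has exactly the distribution assumed in Section~\ref{sec:choice}, and Proposition~\ref{prop:truthful} applies. Averaging proves the first claim.

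\paragraph{The value of a forecast:}
For a function $z$ from types to nonnegative vectors, let $V(z):=\int\langle z(t),\mu(t)\rangle\,dD(t)$. Call $z$ a \emph{plan} if each $z(t)$ is a probability vector. For a probability vector $c$, let $\OPT(c)\in[0,1]$ be the supremum of $V(z)$ over plans with $\bar z=c$. A plan with average $c$ can be turned into one with average $c'$ by moving mass $\|c-c'\|_1/2$, so
\begin{equation}\label{eq:lip}
|\OPT(c)-\OPT(c')|\le\|c-c'\|_1.
\end{equation}
Let $W_i$ be the agent's expected value under $A$. The plan that sends each type to her own cell has average $d$. By Assumption~\ref{as:cells}, it shows that $\OPT(d)\ge W_i-\Delta$.

Let $Y_j(t)$ be the scores of block $0$, and abbreviate $y_j(\mu(t))$ to $y_j(t)$. For $j\in J$ let $b_j:=12h+2L/(hN_j)$, let $b_j:=0$ otherwise, and define
\[
\Xi:=\int\E_\zeta\sum_{j\in J}\Big(|Y_j(t)-g(y_j(t))|-\frac{2L}{hN_j}\Big)_+dD(t).
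\]
Take any plan $z$ with $\bar z=\bar\pi_k$. The winner $j^*$ at prices $\alpha_k$ satisfies
\[
Y_{j^*}(t)-\alpha_{k,j^*}\ge\sum_{j\in J}z_j(t)\big(Y_j(t)-\alpha_{k,j}\big)
\]
for almost every $t$. When we average over $\zeta$ and $t$, the prices cancel. Since $|g(y)-y|\le12h$, replacing $Y_j(t)$ by $y_j(t)$ changes each side by at most $\langle\bar\pi_k,b\rangle+\Xi$. Finally, $\mu_j(t)-2y_j(t)$ does not depend on $j$. We conclude that
\begin{equation}\label{eq:nearopt}
\OPT(\bar\pi_k)\le V(\pi_k)+4\langle\bar\pi_k,b\rangle+4\Xi.
\end{equation}

\paragraph{Summing over stages:}
The coordinates of $2\pi_k-x_k-z_k$ sum to $1-\|x_k\|_1\le13h$. By \eqref{eq:split}, the negative part of this vector is at most $e_k$, so its positive part has mass at most $13h+\|e_k\|_1$. As $z_k$ is a plan with average $c_{k+1}$,
\[
2V(\pi_k)\le V(x_k)+\OPT(c_{k+1})+13h+\|\bar e_k\|_1.
\]
Combining this with \eqref{eq:lip} and \eqref{eq:nearopt}, we have
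\[
2\OPT(c_k)-\OPT(c_{k+1})\le V(x_k)+13h+\|\bar e_k\|_1+2\|\bar\pi_k-c_k\|_1+8\langle\bar\pi_k,b\rangle+8\Xi.
\]
We multiply by $2^{-k}$, sum, and use \eqref{eq:demand} to obtain
\begin{equation}\label{eq:total}
\OPT(c_1)\le\sum_{k=1}^K2^{-k}V(x_k)+2^{-K}+13h+\|r\|_1+8\Xi+32\langle c_1,b\rangle+40\langle r,b\rangle.
\end{equation}
Since $\|c_1-\hat d\|_1=2(1-a)$, we also have $a\,\OPT(c_1)\ge\OPT(d)-\|\hat d-d\|_1-3(1-a)$. Multiplying \eqref{eq:total} by $a\le1$ thus gives
\begin{multline}\label{eq:final}
a\sum_{k=1}^K2^{-k}V(x_k)\ge W_i-\Delta-2\eps-\|\hat d-d\|_1-3(1-a)\\
-32\langle\hat d,b\rangle-\|r\|_1-40\langle r,b\rangle-8\Xi.
\end{multline}
This inequality is trivially true when $a=0$. Values are nonnegative, so the agent's expected value in the mechanism is at least $1-3\eps$ times the expectation of the left side. To prove the second claim, it remains to show that each random error term has expectation $O(\eps)$.

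\paragraph{Bounding the errors:}
First, $\E\|\hat d-d\|_1\le\sum_j\sqrt{d_j/M}\le\sqrt{m/M}\le\eps$.

Second, $n_j$ is binomial with parameters $Q$ and $d_j$, so $\E[1/(n_j+1)]\le1/(Qd_j)$. Hence
\[
\E\sum_j\frac{d_j}{N_j+1}\le\frac1{N_*}+2(K+1)\sum_jd_j\,\E\frac1{n_j+1}\le\frac2{N_*}.
\]
As $\hat d$ is independent of the $N_j$, this yields
\[
\E[1-a]=\E\sum_jd_j\one\{N_j<2\}\le\frac4{N_*},\qquad
\E\langle\hat d,b\rangle\le12h+\frac{8L}{hN_*}.
\]
Both are $O(\eps)$ by \eqref{eq:params}.

Third, $b_j\le2L/h$. By \eqref{eq:r}, the two terms involving $r$ have expectation $O(\delta L/h)=O(\eps)$.

Fourth, given the labels and $\hat d$, the count $S^0_j(t)$ is binomial with mean $N_jg(y_j(t))$. Hoeffding's lemma and the identity $\E e^{\pm h\zeta_j/2}=\pi/2$ give
\[
\E\exp\big(hN_j|Y_j(t)-g(y_j(t))|/2\big)\le\pi e^{N_jh^2/32}\le4.
\]
Since $s_+\le e^{s/2}$, each summand of $\Xi$ has expectation at most $4e^{-L}/(hN_j)$. Thus $\E\,\Xi\le\delta/h=O(\eps)$.

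\paragraph{Queries and running time:}
The reduction makes $2Q+1=O(mKL^5/\eps^2)$ queries, which proves the third claim. For the fourth, Lemmas~\ref{lem:prices} and~\ref{lem:residual} cover everything except drawing the surrogate from cell $j$. By rejection sampling this takes $1/d_j$ draws in expectation. For any report, cell $j$ is an accepted winner with probability at most $\Prob(\hat d_j>0)\le Md_j$. It is obtained in each of the two other ways with probability at most $d_j$. The expected number of draws is therefore at most $m(M+2)$. \hfill$\square$

\subsection{Proof From Section~\ref{sec:lower}}

\subsubsection*{Proof of Theorem~\ref{thm:lower}}

Types are uniform on $\{1,\dots,m\}$. Outcomes are matrices $o\in\{0,1\}^{n\times m}$, and $v_i(u,o):=o_{iu}$. Let $\gamma:=10\eps\le1/12$. We draw a deterministic algorithm at random. First draw independent uniform permutations $\sigma_1,\dots,\sigma_n$ of the types. Then, independently for every profile $s$ and all $i,u$, set $A(s)_{iu}=1$ with probability
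\[
\tfrac12+\gamma\,\one\{s_i=u\}+2\gamma\,\one\{s_i=\sigma_i(u)\}\in[\tfrac12,\tfrac34].
\]

Run the reduction on a truthful profile $t$. We may assume that it never repeats a query. Let $\tau$ be the number of queries, and let $o=A(s^*)$ be the returned outcome, where $s^*$ is a queried profile. Expectations below cover $\sigma$, $A$, $t$ and the reduction. Suppose, for a contradiction, that $q:=\E\tau<10^{-6}m/\gamma^2$. Define
\begin{align*}
p_0&:=\frac1n\sum_i\Prob(s_i^*=t_i),& p_1&:=\frac1n\sum_i\Prob(s_i^*=\sigma_i(t_i)),\\
X&:=\frac1n\sum_i\E[o_{i,t_i}],& X'&:=\frac1n\sum_i\E[o_{i,\sigma_i^{-1}(t_i)}].
\end{align*}

\paragraph{Selecting among the answers gains little:}
If the $\ell$th query is $s$, let $Z_\ell$ be $\frac1n\sum_iA(s)_{i,t_i}$ minus its mean given $\sigma$, $t$ and the past. By Hoeffding's lemma, the conditional expectation of $e^{\theta Z_\ell}$ is at most $e^{\theta^2/(8n)}$. Let $Z^*$ be the value of $Z_\ell$ at the query $s^*$. Then
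\[
e^{\theta\E Z^*}\le\E\sum_{\ell\le\tau}e^{\theta Z_\ell}\le q\,e^{\theta^2/(8n)}.
\]
Take $\theta=4n\eps$. Since $\log q\le2\log(m/\eps)\le2n\eps^2$, we get $\E Z^*\le\eps$. The same argument applies, with the opposite sign, to the entries $(i,\sigma_i^{-1}(t_i))$. Therefore
\begin{equation}\label{eq:select}
X\le\tfrac12+\gamma p_0+2\gamma p_1+\eps,\qquad X'\ge\tfrac12+2\gamma p_0-\eps.
\end{equation}

\paragraph{The reduction must find $\sigma_i(t_i)$:}
The welfare guarantee gives $X\ge\frac12+\gamma-\eps$. Next, fix $\sigma$ and $A$. Type $u$ of agent $i$ gains at most $\eps$ by reporting $\sigma_i(u)$. When we average this constraint over $u$, the payments cancel, because $\sigma_i$ is a permutation. Averaging further over $i$, $\sigma$ and $A$ gives $X\ge X'-\eps$. With \eqref{eq:select}, these two inequalities become
\[
p_0+2p_1\ge0.8,\qquad 2p_1-p_0\ge-0.3.
\]
Hence $p_1\ge1/8$.

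\paragraph{The reduction cannot find $\sigma_i(t_i)$:}
Fix $i$. Let $\tau_j$ be the number of queries with $s_i=j$, let $T:=\lceil10^{-4}/\gamma^2\rceil$, and define the events
\[
E_j:=\{\tau_j\ge T\}\cup\{s_i^*=j\}.
\]
At most $\tau/T+1$ of them occur. Let $u$ be an independent uniform type. Let $\sigma'$ be obtained from $\sigma$ by exchanging the values $\sigma_i(t_i)$ and $\sigma_i(u)$, and put $j:=\sigma_i(t_i)=\sigma'_i(u)$. We compare an execution in which $A$ is drawn using $\sigma$ with one in which it is drawn using $\sigma'$.

The tuple $\sigma'$ is uniform and independent of $(t,u)$. In the second execution, $j$ is therefore uniform and independent of everything the reduction sees. There, $E_j$ has probability at most $(q/T+1)/m\le0.01+1/16$.

Now fix $t$, $\sigma$ and $u$. Stop both executions just before the answer to the $T$th query with $s_i=j$, if there is such a query. The stopped history, including the reduction's randomness, determines whether $E_j$ occurs. The distributions of an answer differ only if $s_i\in\{j,\sigma_i(u)\}$, and then only in two entries, each by $2\gamma$. The Kullback--Leibler divergence between them is at most $2(2\gamma)^2/(3/16)\le43\gamma^2$. By the chain rule, the divergence of the first stopped history from the second is at most
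\[
43\gamma^2\big(T-1+\E[\tau_{\sigma_i(u)}\mid t,\sigma,u]\big),
\]
with the expectation taken in the first execution. That execution does not depend on $u$. The average of this bound over $t$, $\sigma$ and $u$ is thus $43\gamma^2(T-1+q/m)\le43(10^{-4}+10^{-6})$. By the inequalities of Pinsker and Jensen, the probabilities of $E_j$ in the two executions differ by at most $0.047$. It follows that
\[
\Prob(s_i^*=\sigma_i(t_i))\le0.01+\tfrac1{16}+0.047<\tfrac18
\]
for every $i$, which contradicts $p_1\ge1/8$. Hence $q\ge10^{-8}m/\eps^2$. Some realization of $A$ requires at least this many queries in expectation. \hfill$\square$

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:prices}}

Fix the inputs, let $Y_j(t)$ be the scores of block $0$, and define
\[
\Lambda(\alpha):=\int\E_\zeta\max_{j\in J}\,(Y_j(t)-\alpha_j)\,dD(t)+\langle c_k,\alpha\rangle.
\]
Its gradient is $c_k-\int P(S^0(t);\alpha)\,dD(t)$. It therefore suffices to find $\alpha$ with $\E\|\nabla\Lambda(\alpha)\|_2^2\le\delta^2/m$.

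A maximum is at least a weighted average, so $\Lambda\ge\sum_jc_{k,j}\int\E_\zeta Y_j\,dD\ge0$. Also $\Lambda(0)\le1+m/h$. Given the counts, $Y_j$ has a unimodal density bounded by $hN_j/4\le1/(4h)$. Shifting it by $s$ thus changes its distribution by at most $|s|/(4h)$ in total variation. Hence $\nabla\Lambda$ is Lipschitz in the Euclidean norm with constant $\beta:=\sqrt m/h$.

Start at $\alpha=0$ and repeat the update $\alpha\leftarrow\alpha-G/\beta$, where $G$ is a fresh estimate of $\nabla\Lambda(\alpha)$ with mean squared error at most $\nu$. Smoothness gives
\[
\Lambda(\alpha-G/\beta)\le\Lambda(\alpha)-\frac{\|\nabla\Lambda(\alpha)\|_2^2}{2\beta}+\frac{\|G-\nabla\Lambda(\alpha)\|_2^2}{2\beta}.
\]
An iterate chosen uniformly among the first $T$ therefore satisfies $\E\|\nabla\Lambda\|_2^2\le2\beta\Lambda(0)/T+\nu$.

It remains to construct $G$. The frequencies of the winner over $T'$ draws of $(t,\zeta)$ estimate the integral in $\nabla\Lambda$ with mean squared error at most $1/T'$. The vector $c_1$ is known. For $k\ge2$, draw $T'$ types. For each of them, estimate $\pi_{k-1}(t)$ and $x_{k-1}(t)$ by frequencies over $T'$ simulations of the choice rule, and insert the estimates in \eqref{eq:stage}. Then average over the types. The denominator in \eqref{eq:stage} is at least one for the estimates too, so the map $(\pi,x)\mapsto z$ is $4$-Lipschitz in the $\ell_1$ norm. The resulting estimate of $c_k$ has mean squared error $O(m/T')$. Thus $\nu=O(m/T')$, and values of $T$ and $T'$ polynomial in $m$ and $1/\eps$ suffice. \hfill$\square$

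\subsection{Proof of Lemma~\ref{lem:residual}}

We use the following theorem of \citet{Huber16}. Given $C>1$, $\eta\in(0,1)$ and a coin with unknown bias $p\le(1-\eta)/C$, one can flip a coin with bias $Cp$ using at most $9.5C/\eta$ flips of the given coin in expectation, and comparable time.

Draw a cell $j$ from $d$. We will reject it with probability $w_j(R)/d_j$ and start again if it is rejected. The accepted cell then has the required distribution. By Proposition~\ref{prop:supply}, the expected number of attempts is at most $1/\eps$.

To decide on rejection, we first build a coin with bias $p:=w_j(R)/(w_j(R)+d_j)$. With equal probabilities, either draw a cell from $d$, or run a new trial on the same pool with a report drawn from $D$. Repeat until the result is $j$, and declare heads if it came from a trial. This takes at most $2/d_j$ rounds in expectation and makes no query.

Proposition~\ref{prop:supply} gives $2p\le1-\eps/2$. Huber's theorem therefore provides a coin with bias $2p$ at a cost of $O(1/\eps)$ flips of the first coin. Flip this second coin. On tails, accept $j$. On heads, reject $j$ with probability $1/2$, and otherwise flip again. Each round ends the process with probability $1-p\ge1/2$, and the probability of rejection is $p/(1-p)=w_j(R)/d_j$.

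An attempt uses $\sum_jd_j\cdot O(1/(\eps d_j))=O(m/\eps)$ trials in expectation, and each trial takes polynomial time. \hfill$\square$

\end{document}
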